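\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bF}{\bar F}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Spectrum of Random Matrices with Slowly Varying Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The limiting spectrum of an $n\times n$ matrix with independent and identically distributed entries is known when the entries have finite variance, and when they have a power tail of index $0<\alpha<2$. We treat the endpoint $\alpha=0$, where the tail $\bF(r)=\PP(|X_{11}|>r)$ is slowly varying.

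Our main result shows that the empirical distribution of $n\bF(|\lambda|)$, with $\lambda$ running over the eigenvalues, converges in probability whenever $\log|X_{11}|$ lies in an extreme value domain of attraction or itself has a slowly varying tail. Nothing is assumed about densities or phases. In contrast with Darling's theorem for sums, there is a one-parameter family of limits. They are described by a matching problem on a Poisson tree, and the two ends of the family are explicit: one is given by a Bessel function and the other is rational. The proof combines (i) two-sided bounds on the resolvent by monomer--dimer probabilities on finite trees, and (ii) estimates on small singular values which do not involve the operator norm.
\end{abstract}

\maketitle

\section{Introduction}

Given an $n\times n$ complex matrix $A$, write $\lambda_1(A),\dots,\lambda_n(A)$ for its eigenvalues, listed with multiplicity, and $s_1(A)\geq\dots\geq s_n(A)$ for its singular values. This paper determines how the $|\lambda_i|$ and the $s_i$ are distributed, for large $n$, when the entries are independent and have a tail heavier than every power.

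\begin{definition}[I.i.d.\ random matrix]
An \emph{i.i.d.\ random matrix with atom variable $\xi$} is a matrix $X_n=(X_{ij})_{i,j=1}^n$ whose entries are independent copies of the complex random variable $\xi$. We put $\bF(r):=\PP(|\xi|>r)$.
\end{definition}

If $\xi$ has finite positive variance, the eigenvalues of $n^{-1/2}X_n$ follow the circular law; see Tao and Vu \cite{TV} and the survey \cite{BC}. For tails of index $0<\alpha<2$, limit laws were obtained by Ben Arous and Guionnet \cite{BAG} for symmetric matrices and by Belinschi, Dembo, and Guionnet \cite{BDG} for singular values. The eigenvalues of i.i.d.\ matrices were treated by Bordenave, Caputo, and Chafa\"i.

\begin{theorem}[Theorem 1.2 in \cite{BCC}]\label{thm:BCC}
Let $0<\alpha<2$. Assume that $\bF(r)\sim r^{-\alpha}$, that the law of $\xi/|\xi|$ given $|\xi|\geq r$ converges on every Borel set as $r\to\infty$, and that $\xi$ has a bounded density on $\RR$ or $\CC$. Then the empirical eigenvalue distribution of $n^{-1/\alpha}X_n$ converges almost surely to a probability measure $\varrho_\alpha$ depending only on $\alpha$.
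\end{theorem}

These results leave out the index $\alpha=0$, at which $\bF$ is slowly varying. For sums, this case goes back to Darling \cite{Dar}: if $S_n$ is a sum of $n$ such positive variables, then $n\bF(S_n)$ converges to an exponential law, whatever $\bF$ is. For random polynomials, Kabluchko and Zaporozhets \cite{KZ} described the roots when $\log|\xi|$ has a regularly or slowly varying tail. For matrices, slowly varying entries have been studied after each row is divided by its Euclidean norm, by Fran\c{c}ois, Heiny, and Hu \cite{FHH} and by Heiny and Louvaris \cite{HL}. There the eigenvalue distribution collapses to $\delta_0$ \cite{HL}. We know of no earlier limit theorem for the eigenvalues of $X_n$ itself at $\alpha=0$.

The difficulty is that $X_n$ has no single scale. The ratio of the two largest entries of a row diverges, so no multiple of $X_n$ has a nontrivial limiting operator, and $\log|\xi|$ need not be integrable. One expects a determinant to behave like its largest term, which turns the spectrum into an assignment problem. In fixed dimension this principle is the subject of the theory of tropical eigenvalues and singular values \cite{ABG,AGM,Hook}. Here the dimension grows and the entries may have atoms, so cancellation between terms has to be controlled.

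\subsection{Matrix distribution}
We sort slowly varying laws by the extremal behavior of $\log|\xi|$.

\begin{definition}[Condition \textbf{C1}]
Let $\gamma\in[0,\infty]$. The variable $\xi$ satisfies Condition \textbf{C1} with index $\gamma$ if $\bF$ is positive and slowly varying at infinity, and
\begin{enumerate}[(i)]
\item when $\gamma<\infty$, the function $w\mapsto\bF(e^w)$ is regularly varying with index $-\gamma$;
\item when $\gamma=\infty$, there are $b_n\in\RR$ and $\beta_n>0$ such that $n\bF(e^{b_n+\beta_nt})\to e^{-t}$ for all $t\in\RR$.
\end{enumerate}
\end{definition}

The tails $1/\log\log r$, $(\log r)^{-\gamma}$, and $\exp(-\sqrt{\log r})$ have indices $0$, $\gamma$, and $\infty$. By Gnedenko's theorem \cite{BGT}, the indices $\gamma>0$ cover exactly the slowly varying laws for which $\log|\xi|$ belongs to a max-domain of attraction.

Most of the proof allows the atom variable to depend on $n$. Let $Q_\xi(r):=\sup_{w\in\CC}\PP(|\xi-w|\leq r)$.

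\begin{definition}[Condition \textbf{C2}]
Let $t_0\in[-\infty,\infty)$ and let $T:(t_0,\infty)\to(0,\infty)$ be a decreasing bijection. The variables $\xi_n$ satisfy Condition \textbf{C2} with profile $T$ and speed $\beta_n\to\infty$ if
\begin{enumerate}[(i)]
\item for every $t>t_0$, with $\eta=e^{\beta_nt}$,
\[ n\PP(|\xi_n|>\eta)\to T(t)\quad\text{and}\quad n\eta^{-2}\EE\big[|\xi_n|^2;|\xi_n|\leq\eta\big]\to0; \]
\item there are $C,p>0$ such that, for all large $n$ and all $1\leq u\leq pn$,
\[ Q_{\xi_n}\big(\exp(-C\beta_nu^{1/4})\big)\leq1-u/n. \]
\end{enumerate}
\end{definition}

\subsection{Main results}
We use Darling's normalization and study
\[ \hat\nu_n:=\frac1n\sum_{i=1}^n\delta_{n\bF(s_i(X_n))},\qquad
\hat\mu_n:=\frac1n\sum_{i=1}^n\delta_{n\bF(|\lambda_i(X_n)|)}. \]
Large eigenvalues correspond to points near $0$. We start with the singular values.

\begin{theorem}[Singular values]\label{thm:sing}
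Let $X_n$ be an i.i.d.\ random matrix whose atom variable satisfies Condition \textbf{C1} with index $\gamma$. Then $\hat\nu_n$ converges weakly in probability to a probability measure $\nu_\gamma$ on $(0,\infty)$ depending only on $\gamma$. We have $\nu_0((u,\infty))=(1+u)^{-1}$, and $\nu_\infty((u,\infty))$ is the unique $S\in(0,1)$ with $(\log S)^2=u(1-S)$.
\end{theorem}

For the eigenvalues, let $K_1$ be the modified Bessel function of the second kind, and set
\[ \varphi(\tau):=2\sqrt\tau\,K_1(2\sqrt\tau)=\int_0^\infty e^{-t-\tau/t}\,dt. \]

\begin{theorem}[Eigenvalues]\label{thm:eig}
Under the assumptions of Theorem \ref{thm:sing}, $\hat\mu_n$ converges weakly in probability to a probability measure $\mu_\gamma$ on $(0,\infty)$ depending only on $\gamma$. Moreover,
\begin{enumerate}[(i)]
\item $\mu_\infty((u,\infty))$ is the unique $S\in(0,1)$ with $S=\varphi(u(1-S))$;
\item $\mu_0((u,\infty))=(1+u)^{-2}$;
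\item for $\gamma<\infty$, $\mu_\gamma((0,u])\sim2^{1-\gamma}u$ as $u\downarrow0$, while $\mu_\infty((0,u])=o(u)$.
\end{enumerate}
In particular, the measures $\mu_\gamma$ are pairwise distinct.
\end{theorem}

For $\gamma>0$ both theorems come from a result on triangular arrays, which also characterizes the limits. Fix a profile $T$, numbers $y>t_0$ and $x\in[-\infty,\infty)$, and put $a:=x-y$. Let $\{\omega_k\}$ be a Poisson process on $(0,\infty)$ with on average $T(y+t)$ points in $(t,\infty)$. Consider the system
\begin{equation}\label{eq:RDE}
Y\overset d=\max\Big(0,\max_k(\omega_k-Z_k)\Big),\qquad Z\overset d=\max(Y_1,a-Y_2).
\end{equation}
Here the $Y_i$ and $Z_k$ are copies of $Y$ and $Z$, and everything on the right is independent. Proposition \ref{prop:unique} shows that there is exactly one solution. Define
\[ N(x,y):=\PP(Z=0),\qquad G(x,y):=\PP(Y_1+Y_2<a). \]

\begin{theorem}[Triangular arrays]\label{thm:array}
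Let $X_n$ be an i.i.d.\ random matrix with atom variable $\xi_n$, and assume Condition \textbf{C2}. Outside a countable set of $x\in\RR$ and $y>t_0$, the limit $G_T(x):=\lim_{y'\downarrow t_0}G(x,y')$ exists, and in probability
\begin{align*}
\tfrac1n\#\{i:s_i(X_n)\leq e^{\beta_ny}\}&\to N(-\infty,y),\\
\tfrac1n\#\{i:|\lambda_i(X_n)|\leq e^{\beta_nx}\}&\to G_T(x).
\end{align*}
\end{theorem}

For $0<\gamma<\infty$ we take $T(t)=t^{-\gamma}$. Then, at continuity points,
\[ \nu_\gamma((u,\infty))=N(-\infty,u^{-1/\gamma}),\qquad\mu_\gamma((u,\infty))=G_T(u^{-1/\gamma}). \]
The Bessel law $\mu_\infty$ is the endpoint of the family in Theorem \ref{thm:BCC}.

\begin{corollary}\label{cor:alpha}
As $\alpha\downarrow0$, the image of $\varrho_\alpha$ under $z\mapsto|z|^{-\alpha}$ converges weakly to $\mu_\infty$.
\end{corollary}

Theorem \ref{thm:eig} concerns the moduli only. We obtain the full planar law under extra assumptions.

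\begin{corollary}\label{cor:angle}
In Theorem \ref{thm:eig}, suppose that $2<\gamma\leq\infty$ and that the law of $\xi$ is rotation invariant. Then the empirical distribution of the pairs $(n\bF(|\lambda_i|),\lambda_i/|\lambda_i|)$ converges weakly in probability to the product of $\mu_\gamma$ and the uniform measure on the circle.
\end{corollary}

\begin{remark}
Slow variation alone does not make $\hat\mu_n$ converge. Let $\bF(e^w)=\exp(-\int_1^wf)$ for $w\geq1$, where $f(w)$ switches back and forth between $w^{-1/2}$ and $w^{-1}$. If the switching stopped after $k$ steps, the law would have index $\infty$ or $1$, so $\hat\mu_{n_k}$ would be close to $\mu_\infty$ or $\mu_1$ for some large $n_k$. Make the next switch at a point where $\bF\leq n_k^{-3}$. This changes $X_{n_k}$ with probability at most $1/n_k$, and changes $n_k\bF$ by at most $n_k^{-2}$. So both measures are subsequential limits.
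\end{remark}

\subsection{Further questions}
Our estimates see $\log|\det(X_n-z)|$ only up to $o(n\beta_n)$, which is too coarse to locate the arguments of the eigenvalues.

\begin{question}
Does Corollary \ref{cor:angle} hold for real entries when $\gamma=\infty$? For which $\gamma$ does a real matrix have a positive proportion of real eigenvalues?
\end{question}

\begin{question}
Does $\mu_\gamma$ have a closed form for some $0<\gamma<\infty$?
\end{question}

\subsection{Outline}
As in \cite{BCC}, we combine Girko's Hermitization with the objective method of Aldous and Steele \cite{Ald,AS}. The limiting operator is replaced by a matching problem on a tree, which we analyze in Section \ref{sec:tree}. Section \ref{sec:sing} relates it to the singular values of $X_n-z$. Section \ref{sec:lsv} bounds the least singular value, and Section \ref{sec:UI} proves uniform integrability and Theorem \ref{thm:array}. The limits are computed in Section \ref{sec:limits}. Standard tools are collected in the appendix. The rest of this section fixes notation, adapts Hermitization to the logarithmic scale, and checks Condition \textbf{C2}.

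\subsection{Notation}
We write $\beta=\beta_n$, $A-z=A-zI$, and $t^+=\max(t,0)$. The submatrix of $A$ with rows $I$ and columns $J$ is $A_{I\times J}$. The Euclidean, supremum, and Hilbert--Schmidt norms are $\|\cdot\|$, $\|\cdot\|_\infty$, and $\|\cdot\|_{\mathrm{HS}}$. With the convention $\log0=-\infty$, set
\[ \sigma_i(z):=\beta^{-1}\log s_i(X_n-z),\qquad N_n(z,y):=\tfrac1n\#\{i:\sigma_i(z)\leq y\}. \]
For $x\in[-\infty,\infty)$, a \emph{sequence at level $x$} is a deterministic sequence $z_n$ with $|z_n|=e^{\beta_nx}$.

\subsection{Hermitization}
The largest singular values may dominate the determinant. We avoid them by comparing two values of $z$.

\begin{lemma}\label{lem:herm}
Let $X_n$ be random matrices and $\beta_n\to\infty$. Suppose that for each $x\in\RR$ there is a function $N(x,\cdot)$ such that, for every sequence $z_n$ at level $x$,
\begin{enumerate}[(a)]
\item $N_n(z_n,y)\to N(x,y)$ in probability for almost every $y$;
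\item $\lim_{y_0\to-\infty}\limsup_n\PP\big(\int_{-\infty}^{y_0}N_n(z_n,y)\,dy>\eps\big)=0$ for every $\eps>0$.
\end{enumerate}
Then there is a convex function $\Phi$ with
\begin{equation}\label{eq:Phi}
\Phi(x)-\Phi(x')=\int_{-\infty}^L\big(N(x',y)-N(x,y)\big)\,dy\qquad(x,x'\leq L).
\end{equation}
Wherever $\Phi$ is differentiable, $\frac1n\#\{i:|\lambda_i|\leq e^{\beta x}\}\to\Phi'(x)$ in probability.
\end{lemma}

\begin{proof}
Let $J_n(x):=\frac1n\sum_i\max(\beta^{-1}\log|\lambda_i|,x)$. This function is convex, and its right derivative is the counting function in the statement. Take $z=e^{\beta x+i\theta}$ with $\theta$ uniform and independent of $X_n$. Since $\EE|\log|1-we^{i\theta}||\leq2\log2$ for $|w|\leq1$,
\[ \EE\Big|\frac1{n\beta}\log|\det(X_n-z)|-J_n(x)\Big|\leq\frac{2\log2}\beta. \]
On the other hand,
\[ \frac1{n\beta}\log|\det(X_n-z)|=L-\int_{-\infty}^LN_n(z,y)\,dy+\frac1n\sum_i(\sigma_i(z)-L)^+. \]
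We have $|s_i(X_n-z)-s_i(X_n)|\leq e^{\beta L}$. So replacing $z$ by $0$ changes the last term by at most $\beta^{-1}\log2$. By (a) and (b), the integral converges in probability to $\int_{-\infty}^LN(x,y)\,dy<\infty$. This holds along every sequence at level $x$, hence uniformly in $\theta$.

Thus $J_n(x)-J_n(x')$ converges in probability to the right side of \eqref{eq:Phi}. The remaining claims follow by bounding the derivative of $J_n$ between difference quotients.
\end{proof}

\subsection{Properties of the entries}
For any $\xi$, separating the cases $|w|\leq2r$ and $|w|>2r$ gives
\begin{equation}\label{eq:Q}
Q_\xi(r)\leq1-\min\big(\bF(3r),1-\bF(r)\big).
\end{equation}

\begin{lemma}\label{lem:entries}
Assume Condition \textbf{C1}.
\begin{enumerate}[(a)]
\item If $\gamma=\infty$, then $e^{-b_n}\xi$ satisfies Condition \textbf{C2} with $T(t)=e^{-t}$ on $\RR$, and $\beta_n=O(n^{1/4})$.
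\item If $0<\gamma<\infty$, then $\xi$ satisfies Condition \textbf{C2} with $T(t)=t^{-\gamma}$ on $(0,\infty)$, and $\beta_n=n^{1/\gamma+o(1)}$.
\item If $\gamma=0$ and $u>0$, then for some $\beta_n\to\infty$, $\xi$ satisfies \textbf{C2}(i) and \textbf{C2}(ii) with the constant function $T=u$ on $(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Karamata's theorem \cite{BGT} gives
\[ \EE[|\xi|^2;|\xi|\leq r]=2\int_0^rt\bF(t)\,dt-r^2\bF(r)=o(r^2\bF(r)). \]
So the second half of \textbf{C2}(i) follows from the first.

For (b) and (c), let $\beta_n:=\inf\{w:\bF(e^w)\leq u/n\}$, with $u=1$ in case (b). Regular variation yields $n\bF(e^{\beta_nt})\to ut^{-\gamma}$ for $t>0$, and the stated growth of $\beta_n$. By \eqref{eq:Q} with $r$ large, $Q_\xi(1)<1$, and this implies \textbf{C2}(ii).

For (a), note that $b_n\to\infty$ and $\bF(e^{b_n+\beta_n})/\bF(e^{b_n})\to e^{-1}$. Slow variation therefore forces $\beta_n\to\infty$. Put $m':=\lfloor m/2\rfloor$. Since $m\bF(e^{b_{m'}+\beta_{m'}t})\to2e^{-t}$, monotonicity gives $(b_{m'}+\beta_{m'}t-b_m)/\beta_m\to t-\log2$. Hence, for all $m$ beyond some $m_0$,
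\[ 2^{-1/4}\leq\frac{\beta_{m'}}{\beta_m}\leq2^{1/4},\qquad b_m-b_{m'}\leq\beta_m,\qquad Q_\xi(e^{b_m})\leq1-\frac1{2m}, \]
the last by \eqref{eq:Q}. In particular $\beta_n=O(n^{1/4})$. Given $1\leq u\leq n/(8m_0)$, choose $j$ with $2u\leq2^j<4u$ and let $m=\lfloor n/2^j\rfloor$. Then
\[ b_n-b_m\leq\beta_n\sum_{i<j}2^{i/4}\leq8\beta_nu^{1/4},\qquad Q_\xi(e^{b_m})\leq1-u/n. \]
This is \textbf{C2}(ii).
\end{proof}

\section{Matchings on a Poisson tree}\label{sec:tree}

In this section we assume Condition \textbf{C2}, and $y>t_0$, $x\in[-\infty,\infty)$, $a=x-y$.

\subsection{The bipartite graph and its local limit}
Define a weighted graph $\cG_n=\cG_n(x,y)$ on the \emph{rows} $1,\dots,n$ and the \emph{columns} $\hat1,\dots,\hat n$. For $i\neq j$, join $i$ to $\hat j$ by an \emph{ordinary} edge of weight $\beta^{-1}\log|X_{ij}|-y$ whenever this number is positive. If $a>0$, also join each $i$ to $\hat i$ by a \emph{diagonal} edge of weight $a$.

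Let $\cT$ be the following rooted tree. Each vertex has ordinary children, attached by edges whose weights form an independent copy of $\{\omega_k\}$. If $a>0$, each vertex which is not joined to its parent by a diagonal edge has one more child, attached by a diagonal edge of weight $a$.

\begin{lemma}\label{lem:local}
For every $h$, the weighted ball of radius $h$ around row $1$ in $\cG_n$ converges in distribution to the ball of radius $h$ around the root of $\cT$.
\end{lemma}

\begin{proof}
Explore the ball breadth first. At each step we reveal all but a tight number of the entries of one row or column. These entries are independent of the past, so by \textbf{C2}(i) their positive weights converge to an independent copy of $\{\omega_k\}$. The number of steps is tight. The probability that a newly found ordinary edge leads to an index already seen, either as a row or as a column, therefore tends to zero.
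\end{proof}

\subsection{The cavity recursion}
For a finite graph $H$ with edge weights $\omega_e$, let $M(H)$ be the largest weight of a matching, and let $\phi(H,v):=M(H)-M(H-v)$. Conditioning on the partner of $v$ gives
\begin{equation}\label{eq:cavity}
\phi(H,v)=\max\Big(0,\max_{v'\sim v}\big(\omega_{vv'}-\phi(H-v,v')\big)\Big).
\end{equation}
We call the terms of the inner maximum the \emph{offers} at $v$. Let $\phi^h$ be the result of iterating \eqref{eq:cavity} $h$ times from $\phi^0=0$. The recursion reverses order, so
\begin{equation}\label{eq:evenodd}
\phi^0\leq\phi^2\leq\dots\leq\phi\leq\dots\leq\phi^3\leq\phi^1.
\end{equation}
If the ball of radius $h$ around $v$ is a tree, then $\phi^h(H,v)$ is the value of $\phi$ at $v$ in that ball.

Let $Z^h$ be $\phi^h$ at the root of $\cT$, and let $Y^h$ be the same quantity after the diagonal edge at the root, if any, is deleted. Write $Y^-,Z^-$ for the increasing limits along even $h$, and $Y^+,Z^+$ for the decreasing limits along odd $h$. They are finite and satisfy
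\begin{equation}\label{eq:pm}
Y^\pm=\max\Big(0,\max_k(\omega_k-Z_k^\mp)\Big),\qquad Z^\pm=\max(Y^\pm,a-\tilde Y^\mp),
\end{equation}
where $\tilde Y^\mp$ is an independent copy of $Y^\mp$. For $a\leq0$ the second equation just says $Z^\pm=Y^\pm$.

The comparison of the two limits below adapts a conservation argument of W\"astlund \cite{Was}. For uniqueness results without the diagonal edges, see \cite{GNS,ELMP}.

\begin{proposition}\label{prop:unique}
Almost surely $Y^-=Y^+$ and $Z^-=Z^+$. Their laws form the unique solution of \eqref{eq:RDE}, and
\begin{equation}\label{eq:lawY}
\PP(Y\leq t)=\exp\big(-\EE T(y+t+Z)\big),\qquad t\geq0.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:pm}, $\PP(Y^\pm\leq t)=\exp(-\EE T(y+t+Z^\mp))$ for $t\geq0$. The weights $\omega_k$ have an atomless intensity, so an ordinary offer is almost surely different from $0$ and from every other offer. Split the event $Z^+>0$ according to whether the largest offer is ordinary or diagonal. The Mecke formula \cite[Theorem 4.1]{LP} gives
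\[ \PP(Z^+>0)=\EE T(y+Z^++\tilde Z^-)+\PP(Y^++\tilde Y^-<a), \]
where tildes denote independent copies. The same computation for $Z^-$ exchanges the signs, which leaves the right side unchanged. Hence $\PP(Z^+=0)=\PP(Z^-=0)$, that is,
\[ \PP(Y^+=0)\,\PP(Y^-\geq a)=\PP(Y^-=0)\,\PP(Y^+\geq a). \]
All four factors are positive, because $0<T<\infty$. Since $Y^-\leq Y^+$, each factor on the left is at most the corresponding factor on the right. Thus $\PP(Y^+=0)=\PP(Y^-=0)$, which says $\EE T(y+Z^-)=\EE T(y+Z^+)$. As $T$ is strictly decreasing, $Z^-=Z^+$ almost surely, and then $Y^-=Y^+$.

By induction, any solution of \eqref{eq:RDE} lies stochastically between the even and the odd iterates. This gives uniqueness.
\end{proof}

By \eqref{eq:lawY}, $Y$ has no atom in $(0,\infty)$. Consequently,
\begin{equation}\label{eq:generic}
\text{\emph{the limiting offers at the root are a.s.\ distinct and nonzero.}}
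\end{equation}
There are finitely many of them, so $\PP(Z^h=0)\to N(x,y)$. Also, \eqref{eq:lawY} gives
\begin{equation}\label{eq:Nsmall}
N(x,y)\leq\PP(Y=0)\leq e^{-T(y)N(x,y)},
\end{equation}
and hence $N(x,y)\to0$ as $y\downarrow t_0$.

\subsection{Optimal matchings}
The next identity will convert information on singular values into information on eigenvalues.

\begin{proposition}\label{prop:identity}
For $t_0<y_0<L$, the function $G(\cdot,y_0)$ is nondecreasing, and for $-\infty<x'<x\leq L$,
\[ \int_{y_0}^L\big(N(x',y)-N(x,y)\big)\,dy=\int_{x'}^xG(t,y_0)\,dt. \]
\end{proposition}

\begin{proof}
Choose an optimal matching of $\cG_n(x,y)$ uniformly at random. Let $U_n(x,y)$ be the probability that row $1$ is uncovered, and $D_n(x,y)$ the probability that it is covered by its diagonal edge.

A vertex whose offers are all negative is uncovered in every optimal matching. A vertex with a positive offer is covered, by an edge whose offer is maximal. By \eqref{eq:evenodd}, each offer at row $1$ lies in the interval between its versions computed from $\phi^{2h}$ and from $\phi^{2h+1}$. These intervals depend continuously on a ball of fixed radius. In $\cT$, by Proposition \ref{prop:unique} and \eqref{eq:generic}, they are disjoint and avoid $0$ with probability tending to one as $h\to\infty$. Lemma \ref{lem:local} therefore gives
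\[ U_n(x,y)\to N(x,y),\qquad D_n(x,y)\to G(x,y). \]

The function $M_n(x,y):=M(\cG_n(x,y))$ is a maximum of finitely many affine functions of $(x,y)$, one for each matching of the complete bipartite graph that avoids the zero off-diagonal entries. Its $x$-derivative is the number of diagonal edges in an optimal matching, and this number is nondecreasing in $x$. Its $y$-derivative is minus the total number of edges. Finally, $M_n(x,L)=M_n(x',L)$, since neither graph has diagonal edges. Compute $M_n(x,y_0)-M_n(x',y_0)$ by integrating each of the two derivatives, and take expectations. By exchangeability,
\[ \int_{y_0}^L\big(U_n(x',y)-U_n(x,y)\big)\,dy=\int_{x'}^xD_n(t,y_0)\,dt. \]
Now let $n\to\infty$.
\end{proof}

\section{Convergence of the singular values}\label{sec:sing}

\subsection{Resolvent bounds}
We identify a matrix $B$ with the bipartite graph of its nonzero entries. Let $g(B):=((I+BB^*)^{-1})_{11}$, and let $B_h$ be the submatrix on the rows and columns within distance $h$ of row $1$. The link between resolvents on trees and matchings is classical; see \cite{BLS} for its use on random graphs. We need a version that is uniform in the size of the entries.

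\begin{lemma}\label{lem:sandwich}
For all $h\geq0$, we have $g(B_{2h+1})\leq g(B)\leq g(B_{2h})$. If the graph of $B$ is a forest, then $g(B)$ is the probability that row $1$ is uncovered by a random matching $\mathfrak m$ chosen with probability proportional to $\prod_{e\in\mathfrak m}|B_e|^2$.
\end{lemma}

\begin{proof}
Deleting columns decreases $BB^*$, and so increases $g$. Deleting rows other than row $1$ decreases $g$, since $(A_{I\times I})^{-1}\leq(A^{-1})_{I\times I}$ for positive definite $A$. Removing the columns at distance $2h+1$ disconnects $B_{2h}$ from the rest, and removing the rows at distance $2h+2$ disconnects $B_{2h+1}$. This proves the inequalities.

By the Cauchy--Binet formula, $\det(I+BB^*)=\sum_{|I|=|J|}|\det B_{I\times J}|^2$. A forest has at most one perfect matching, so this sum equals $\sum_{\mathfrak m}\prod_{e\in\mathfrak m}|B_e|^2$. Cramer's rule finishes the proof.
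\end{proof}

Let $z_n$ be a sequence at level $x$, let $y\neq x$, and put $\eta=e^{\beta y}$. Define $B=B^{(n,y)}$ by
\[ B_{ij}=\eta^{-1}X_{ij}\mathbf1_{\{|X_{ij}|>\eta\}}\quad(i\neq j),\qquad B_{ii}=-\eta^{-1}z_n\mathbf1_{\{x>y\}}. \]
Its graph is $\cG_n(x,y)$, and $|B_e|=e^{\beta\omega_e}$ on each edge.

\begin{lemma}\label{lem:reduce}
Assume \textbf{C2}(i) with some finite function $T$. Suppose that
\[ N(y):=\lim_{h\to\infty}\lim_{n\to\infty}\EE g(B_h^{(n,y)}) \]
exists for all $y>t_0$ with $y\neq x$. Then $N$ is nondecreasing, and $N_n(z_n,y)\to N(y)$ in probability at each of its continuity points $y\neq x$.
\end{lemma}

\begin{proof}
Let $m_n(y):=\frac1n\sum_i(1+\eta^{-2}s_i(X_n-z_n)^2)^{-1}$. The difference $\eta^{-1}(X_n-z_n)-B$ has three parts.
\begin{itemize}
\item The entries of $X_n$ of modulus at most $\eta$ contribute a matrix with $\EE\|\cdot\|_{\mathrm{HS}}^2=o(n)$.
\item The larger diagonal entries contribute a matrix of bounded expected rank.
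\item If $x<y$, there is a multiple of the identity of norm $o(1)$.
\end{itemize}
By Lemma \ref{lem:pert} and exchangeability, $\EE m_n(y)=\EE g(B)+o(1)$. By Lemma \ref{lem:sandwich}, this tends to $N(y)$. Since $m_n$ is nondecreasing, so is $N$.

For every $\eps>0$,
\[ N_n(z_n,y-\eps)-e^{-2\beta\eps}\leq m_n(y)\leq N_n(z_n,y+\eps)+e^{-2\beta\eps}. \]
Thus $\EE N_n(z_n,y)\to N(y)$ at continuity points. Resampling a row changes $N_n$ by at most $1/n$, so its variance is at most $1/n$ by the Efron--Stein inequality.
\end{proof}

\subsection{Convergence under Condition \textbf{C2}}
If $t_0$ is finite, we set $N(x,y):=0$ for $y\leq t_0$.

\begin{proposition}\label{prop:sing}
Assume Condition \textbf{C2}, and let $z_n$ be a sequence at level $x\in[-\infty,\infty)$. Then $N_n(z_n,y)\to N(x,y)$ in probability for all but countably many $y$.
\end{proposition}

\begin{proof}
Let $y>t_0$ and $y\neq x$. A ball in $\cT$ almost surely has a unique optimal matching. Indeed, matchings with different sets of ordinary edges almost surely have different weights, and given the ordinary edges it is best to add every diagonal edge whose ends are both free. The root is uncovered by the optimal matching of the ball of radius $h$ exactly when $Z^h=0$.

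The random matching of Lemma \ref{lem:sandwich} has probability proportional to $\exp(2\beta\sum_{e\in\mathfrak m}\omega_e)$, and $\beta\to\infty$. By Lemma \ref{lem:local} and the Skorokhod representation theorem, it concentrates on this optimal matching. Hence $\EE g(B_h)\to\PP(Z^h=0)$, which tends to $N(x,y)$ as $h\to\infty$. Apply Lemma \ref{lem:reduce}. The range $y\leq t_0$ follows from \eqref{eq:Nsmall} and monotonicity.
\end{proof}

\subsection{The index $\gamma=0$}
Here the optimal matching becomes greedy. The value $1/(1+u)$ below is familiar from the analysis of greedy matchings in \cite{DFP}.

\begin{proposition}\label{prop:greedy}
Assume Condition \textbf{C1} with $\gamma=0$. Fix $u>0$, take $\beta_n$ from Lemma \ref{lem:entries}(c), and set $q:=1/(1+u)$. For a sequence $z_n$ at level $x$ and for $y>0$, in probability,
\[ N_n(z_n,y)\to\begin{cases}q,&y>x,\\ q(1-q),&y<x.\end{cases} \]
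\end{proposition}

\begin{proof}
The exploration in Lemma \ref{lem:local} shows that, without its weights, the ball of radius $h$ converges to that of the tree $\cT$ in which the numbers of ordinary children are Poisson with mean $u$. Given the unweighted graph, the ordinary weights are i.i.d., with the law of $W/\beta-y$ given $W>\beta y$, where $W=\log|\xi|$.

The tail of $W$ is slowly varying, so these weights tend to infinity in probability. For each $K>1$ we also have $\PP(w\leq W\leq Kw)=o(\PP(W>w))$ as $w\to\infty$. So for any two of the weights, the ratio of the larger to the smaller tends to infinity in probability.

With probability tending to one, the optimal matching of the ball is therefore obtained as follows. Scan the ordinary edges by decreasing weight, which is a uniformly random order, and accept each edge whose ends are both free. Then add all diagonal edges whose ends are still free. Every other matching is worse by at least a positive constant.

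Let $q_h$ be the probability that the greedy scan leaves the root free in a Poisson$(u)$ Galton--Watson tree cut at depth $h$. If $x<y$, Lemma \ref{lem:sandwich} gives $\EE g(B_h)\to q_h$. If $x>y$, the root is uncovered exactly when the scan leaves it free and covers its diagonal child. These events depend on independent trees, so $\EE g(B_h)\to q_h(1-q_{h-1})$.

To find $\lim q_h$, scan the edges at independent uniform times in $(0,u)$. The state of the root depends only on the paths from it along which the times decrease. The expected number of such paths of length $h$ is $u^h/h!$. So $q_h\to q(u)$, where $q(t)$ is the probability that the root of the full tree is free at time $t$. The root is free at time $t$ exactly when no child is free in its own subtree at the time $s<t$ of its edge. Hence $q(t)=\exp(-\int_0^tq(s)\,ds)$, and $q(t)=1/(1+t)$. Apply Lemma \ref{lem:reduce}.
\end{proof}

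\section{The least singular value}\label{sec:lsv}

Bounds on the least singular value without moment assumptions, such as \cite[Lemma A.1]{BC}, involve the operator norm. When $\gamma$ is small, $\log s_1(X_n)$ is a large power of $n$ and they give no information. The next bound involves only the size of a typical row. Its proof follows the scheme of Rudelson and Vershynin \cite{RV}, in the supremum norm.

\begin{theorem}[Least singular value bound]\label{thm:lsv}
Let $X_n$ be an i.i.d.\ random matrix with atom variable $\xi$. Suppose that $0<r\leq R$, $Q_\xi(r)\leq1-p<1$, $n\PP(|\xi|>R)\leq K$, and $|z|\leq R$. Then
\[ \PP\Big(s_n(X_n-z)\leq\frac{r^3}{64R^2n^5}\Big)\leq\frac C{\sqrt n}, \]
where $C$ depends only on $p$ and $K$.
\end{theorem}

\subsection{Distance to a subspace}
The following lemma is also used in Section \ref{sec:UI}, where it matters that the loss depends only on the ratio $k/m$.

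\begin{lemma}\label{lem:dist}
Let $V\in\CC^m$ have independent coordinates with $Q_{V_j}(r)\leq Q\leq1$. If $H$ is a fixed subspace of codimension at least $k\geq1$, then
\[ \PP\big(\dist(V,H)\leq r\sqrt{k/(2m)}\big)\leq Q^{k/2}. \]
\end{lemma}

\begin{proof}
Enlarging $H$, we may assume that the codimension is $k$. Let $P$ be the orthogonal projection onto $H^\perp$. Among sets of size $\lceil k/2\rceil$, choose $J$ to maximize the Gram determinant of $(Pe_j)_{j\in J}$. For $j\in J$, let $H_j$ be the span of the $Pe_i$ with $i\in J\setminus\{j\}$. Then
\[ \sum_{i=1}^m\dist(Pe_i,H_j)^2=k-\lceil k/2\rceil+1\geq k/2. \]
By maximality, the term $i=j$ is the largest, so it is at least $k/(2m)$.

Let $f_j\in H^\perp$ be the unit vector along the component of $Pe_j$ orthogonal to $H_j$. Its $j$-th coordinate has modulus at least $\sqrt{k/(2m)}$, and its other coordinates in $J$ vanish. Therefore
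\[ \dist(V,H)\geq|\langle f_j,V\rangle|\geq\sqrt{k/(2m)}\,|V_j-w_j|, \]
where $w_j$ depends only on the coordinates of $V$ outside $J$. Condition on those coordinates. The events $|V_j-w_j|\leq r$, $j\in J$, are then independent, and each has probability at most $Q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lsv}}
By scaling we take $r=1$, and we may assume that $n$ is large. Put $A:=X_n-z$ and $\tau:=1/(8Rn^2)$. For a small $\delta=\delta(p,K)>0$, call $v\neq0$ \emph{spread} if at least $\delta n$ of its coordinates have modulus at least $\tau\|v\|_\infty$.

\subsubsection*{Step 1: Vectors that are not spread}
Let $A^{(i)}$ be $A$ with row $i$ deleted. We claim that, for each $i$, with probability $1-O(e^{-cn})$,
\begin{equation}\label{eq:nonspread}
\|A^{(i)}v\|>\tfrac14\|v\|_\infty\quad\text{for all nonzero $v$ that are not spread.}
\end{equation}
Let $I$ be the set of rows of $X_n$, other than $i$, whose entries all have modulus at most $R$. By the Chernoff bound, $|I|\geq\kappa n$ with probability $1-O(e^{-cn})$, where $\kappa=e^{-2K}/2$. Condition on such an $I$. The entries in these rows remain independent, and each has $Q(1)\leq1-p/2$.

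Let $\delta\leq\kappa/2$, and fix a set $S$ of size $\lceil\delta n\rceil$ and $j\in S$. The columns of $A_{I\times S}$ other than $j$ span a subspace of codimension at least $|I|/2$. By Lemma \ref{lem:dist}, column $j$ is within distance $1/2$ of this subspace with probability at most $(1-p/2)^{\kappa n/4}$. For $\delta$ small, a union bound shows that this happens for some pair $(S,j)$ with probability $O(e^{-cn})$.

Suppose it does not happen, and let $v$ be not spread, with $\|v\|_\infty=|v_j|=1$. Choose $S$ containing all indices $l$ with $|v_l|\geq\tau$. The entries of $A$ in the rows $I$ have modulus at most $2R$, so
\[ \|A^{(i)}v\|\geq\|A_{I\times S}v_S\|-2Rn^{3/2}\tau>\tfrac14. \]
This proves \eqref{eq:nonspread}. It holds equally for the transpose $A^{\mathrm T}$.

\subsubsection*{Step 2: The distance from a row to the others}
Let $d_i$ be the distance from row $i$ of $A$ to the span of the other rows. Choose $v$, depending only on $A^{(i)}$, with $A^{(i)}v=0$ and $\|v\|_\infty=1$. Then $d_i\geq n^{-1/2}|\sum_jA_{ij}v_j|$. On the event \eqref{eq:nonspread} the vector $v$ is spread, so at least $\delta n$ of the summands have $Q(\tau)\leq1-p$. Lemma \ref{lem:KR} gives
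\[ \PP(d_i\leq\tau/\sqrt n)=O(n^{-1/2}). \]

\subsubsection*{Step 3: Conclusion}
If $s_n(A)\leq\tau^2/n$, there is a vector $w$ with $\|w\|_\infty=1$ and $\|A^{\mathrm T}w\|\leq\tau^2/\sqrt n$. Outside an event of probability $O(e^{-cn})$, Step 1 shows that $w$ is spread. Since $|w_i|d_i\leq\|A^{\mathrm T}w\|$, at least $\delta n$ indices then satisfy $d_i\leq\tau/\sqrt n$. By Step 2 and Markov's inequality, this has probability $O(n^{-1/2})$. \qed

\section{Intermediate singular values and uniform integrability}\label{sec:UI}

\subsection{Intermediate singular values}
We use the negative second moment identity of Tao and Vu, after discarding the rows that are too close to the span of the others.

\begin{lemma}\label{lem:inter}
Let $X_n$ be an i.i.d.\ random matrix with atom variable $\xi$. For $z\in\CC$, $r>0$, and $1\leq k\leq n/3$,
\[ \PP\Big(s_{n-3k+1}(X_n-z)<\frac{rk}{2n}\Big)\leq\frac nk\,Q_\xi(r)^{k/2}. \]
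\end{lemma}

\begin{proof}
Consider the first $n-k$ rows of $X_n-z$. Call one of them bad if it is within distance $r\sqrt{k/(2n)}$ of the span of the other $n-k-1$. By Lemma \ref{lem:dist} and Markov's inequality, the probability that more than $k$ rows are bad is at most $(n/k)Q_\xi(r)^{k/2}$.

Otherwise, let $A'$ consist of $n-2k$ rows that are not bad. Deleting rows only increases the distances, so Lemma \ref{lem:neg} gives
\[ k\,s_{n-3k+1}(A')^{-2}\leq\sum_js_j(A')^{-2}\leq\frac{2n^2}{kr^2}. \]
Finally, $s_j(X_n-z)\geq s_j(A')$ for all $j\leq n-2k$.
\end{proof}

\subsection{Uniform integrability}

\begin{proposition}\label{prop:UI}
Let $\beta_n\to\infty$. Assume \textbf{C2}(i), with some finite function $T$, and \textbf{C2}(ii). Then hypothesis (b) of Lemma \ref{lem:herm} holds.
\end{proposition}

\begin{proof}
Let $z_n$ be at level $x$, and fix $L>\max(x,t_0,0)$. Apply Theorem \ref{thm:lsv} with $r=\exp(-C\beta(pn)^{1/4})$ and $R=e^{\beta L}$. For some constant $C'$, it gives
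\[ \sigma_n(z_n)\geq-C'n^{1/4} \]
with probability $1-o(1)$.

Let $j_1$ be the largest integer with $4^{j_1}\leq pn$. For $2\leq j\leq j_1$, apply Lemma \ref{lem:inter} with $k=\lceil2^{-j}n\rceil$ and $r=\exp(-C\beta2^{j/2})$. By \textbf{C2}(ii), $Q_{\xi_n}(r)\leq1-4^j/n$. After increasing $C'$, we find that with probability at least $1-2^j\exp(-2^{j-1})$,
\[ N_n(z_n,y)\leq6\cdot2^{-j}\quad\text{for all }y<-C'2^{j/2}. \]
Fix $j_0\geq2$ and let $y_0=-C'2^{j_0/2}$. With probability at least $1-\sum_{j\geq j_0}2^j\exp(-2^{j-1})-o(1)$, we obtain
\begin{align*}
\int_{-\infty}^{y_0}N_n(z_n,y)\,dy&\leq6C'\sum_{j\geq j_0}2^{-j}2^{(j+1)/2}+6C'2^{-j_1}n^{1/4}\\
&=O(2^{-j_0/2}+n^{-1/4}).
\end{align*}
Let $n\to\infty$ and then $j_0\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:array}}
The statement on singular values is Proposition \ref{prop:sing} with $x=-\infty$. Propositions \ref{prop:sing} and \ref{prop:UI} verify the hypotheses of Lemma \ref{lem:herm}. By \eqref{eq:Phi} and Proposition \ref{prop:identity},
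\[ \Phi(x)-\Phi(x')=\lim_{y\downarrow t_0}\int_{x'}^xG(t,y)\,dt. \]
Each $G(\cdot,y)$ is nondecreasing. Hence $G(x,y)\to\Phi'(x)$ wherever $\Phi$ is differentiable, which is outside a countable set. \qed

\section{The limiting measures}\label{sec:limits}

We now prove Theorems \ref{thm:sing} and \ref{thm:eig}. Take $\beta_n$ from Lemma \ref{lem:entries}. For $u>0$ put
\[ r_n(u):=\begin{cases}\exp(b_n-\beta_n\log u),&\gamma=\infty,\\ \exp(\beta_nu^{-1/\gamma}),&0<\gamma<\infty,\\ \exp(\beta_n),&\gamma=0,\end{cases} \]
where in the last case $\beta_n$ depends on $u$. In each case $n\bF(r_n(u))\to u$. Thus, for $u'<u<u''$ and large $n$,
\[ \{r\leq r_n(u'')\}\subset\{n\bF(r)>u\}\subset\{r\leq r_n(u')\}. \]
It therefore suffices to find the limiting proportions of singular values and of eigenvalue moduli below $r_n(u)$. For $\gamma>0$ these are given by Theorem \ref{thm:array}, and it remains to evaluate them.

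\subsection{The index $\gamma=\infty$}
Here $T(t)=e^{-t}$. Let $E_1,E_2$ be independent standard exponential variables, so that $\varphi(\tau)=\PP(E_1E_2>\tau)$. By \eqref{eq:lawY}, $\PP(Y\leq t)=\exp(-ce^{-t})$ for $t\geq0$, where
\[ c:=e^{-y}\,\EE e^{-Z}. \]
Equivalently, $e^{-Y_i}$ has the law of $\hat E_i/c$, where $\hat E_i:=\min(E_i,c)$.

If $x=-\infty$, then $Z=Y$ and $\EE e^{-Z}=(1-e^{-c})/c$. So $e^{-y}=c^2/(1-e^{-c})$ and $N(-\infty,y)=e^{-c}$. The map $c\mapsto c^2/(1-e^{-c})$ is an increasing bijection of $(0,\infty)$. Taking $u=e^{-y}$ gives the formula for $\nu_\infty$.

Now fix $x\in\RR$ and put $\tau:=e^{-a}c^2$. By \eqref{eq:RDE}, $e^{-Z}$ has the law of $\min(\hat E_1/c,e^{-a}c/\hat E_2)$. The definitions of $c$ and $G$ become
\begin{equation}\label{eq:tau}
e^x=\EE\min\big(\hat E_1/\tau,\,1/\hat E_2\big),\qquad G(x,y)=\PP(\hat E_1\hat E_2>\tau).
\end{equation}
Let $y\to-\infty$, so that $a\to\infty$. The variable $1/\hat E_2\geq1/E_2$ dominates one of infinite mean. By Fatou's lemma and \eqref{eq:tau}, $\hat E_1/\tau$ cannot tend to infinity almost surely along any subsequence. Since $\hat E_1/\tau=e^a\min(E_1/c^2,1/c)$, this forces $c\to\infty$. It then forces $\tau$ to stay away from $0$. Also $\tau\leq e^{-x}$ by \eqref{eq:tau}. By dominated convergence, every limit point of $\tau$ solves $\psi(\tau)=e^x$, where
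\[ \psi(\tau):=\EE\min(E_1/\tau,1/E_2)=\frac1\tau\int_0^\infty e^{-t}(1-e^{-\tau/t})\,dt=\frac{1-\varphi(\tau)}\tau. \]
The function $\psi$ is continuous and strictly decreasing from $\infty$ to $0$. So $\tau$ converges to the unique root, and $G_T(x)=\varphi(\tau)$.

With $u=e^{-x}$ and $S=\varphi(\tau)$, the equation $\psi(\tau)=e^x$ reads $\tau=u(1-S)$. This proves Theorem \ref{thm:eig}(i). As $u$ goes from $0$ to $\infty$, so does $\tau$. Hence $\mu_\infty$ is a probability measure on $(0,\infty)$. Finally, $\psi(\tau)\sim\log(1/\tau)$ as $\tau\downarrow0$. Therefore $\tau=\exp(-(1+o(1))/u)$ and $1-S=\tau/u=o(u)$ as $u\downarrow0$.

\subsection{The indices $0<\gamma<\infty$}
Here $T(t)=t^{-\gamma}$. We have $N(-\infty,y)\geq e^{-T(y)}\to1$ as $y\to\infty$. Together with \eqref{eq:Nsmall}, this shows that $\nu_\gamma$ is a probability measure on $(0,\infty)$.

Let $0<y<x$ and $\pi:=\PP(Y\leq a)=\PP(Z\leq a)$. By \eqref{eq:lawY}, $\pi\leq\exp(-\pi T(2x))$, and clearly $G(x,y)\leq\pi$. Hence $G_T(x)\to0$ as $x\downarrow0$.

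For large $x$, fix $\eps\in(0,1/4)$ and let $y<\eps x$. By \eqref{eq:lawY}, $\PP(Y>t)\leq t^{-\gamma}$. If $Y_1,Y_2\leq\eps x$, then $\max(Y_1,a-Y_2)\in[(1-2\eps)x,x]$. So $Z$ lies in this interval with probability $1-O_\eps(x^{-\gamma})$. Using \eqref{eq:lawY} again,
\[ \PP(Y>t)=(1+O(\eps))(2x)^{-\gamma}+O_\eps(x^{-2\gamma}),\qquad t\in[(1-2\eps)x,x]. \]
The event $Y_1+Y_2\geq a$ contains $\{\max_iY_i>a\}$. It is contained in the union of $\{\max_iY_i\geq a-\eps x\}$ and $\{\min_iY_i>\eps x\}$. Thus, uniformly in $y<\eps x$,
\[ 1-G(x,y)=(2+O(\eps))(2x)^{-\gamma}+O_\eps(x^{-2\gamma}). \]
It follows that $1-G_T(x)\sim2^{1-\gamma}x^{-\gamma}$ as $x\to\infty$. So $\mu_\gamma$ is a probability measure on $(0,\infty)$ and satisfies Theorem \ref{thm:eig}(iii).

\subsection{The index $\gamma=0$}
Proposition \ref{prop:greedy} with $x=-\infty$ and $y=1$ gives the formula for $\nu_0$.

For the eigenvalues we also need the range $y<0$. Apply Lemma \ref{lem:inter} with $r=1$ and $k=\lceil\eps n\rceil$. Since $Q_\xi(1)<1$, with probability tending to one all but $3k$ singular values of $X_n-z_n$ are at least $\eps/2$. So $N_n(z_n,y)\to0$ in probability for $y<0$.

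Together with Propositions \ref{prop:greedy} and \ref{prop:UI}, this verifies the hypotheses of Lemma \ref{lem:herm}. For $0<x'<x$, formula \eqref{eq:Phi} gives
\[ \Phi(x)-\Phi(x')=(x-x')\big(q-q(1-q)\big)=(x-x')q^2. \]
Hence the proportion of eigenvalues with $|\lambda_i|\leq e^\beta$ tends to $q^2=(1+u)^{-2}$. This proves (ii), and (iii) for $\gamma=0$. The proofs of Theorems \ref{thm:sing} and \ref{thm:eig} are complete. \qed

\subsection{Proof of Corollary \ref{cor:alpha}}
Let $\alpha_k\downarrow0$, and let $\xi^{(k)}\geq1$ have tail $r^{-\alpha_k}$. By Theorem \ref{thm:BCC}, we can choose $n_k\uparrow\infty$ with the following property. For the $n_k\times n_k$ matrix with atom variable $\xi_{n_k}:=n_k^{-1/\alpha_k}\xi^{(k)}$, with probability at least $1-1/k$, the empirical distribution of the $|\lambda_i|^{-\alpha_k}$ is within $1/k$ of the image of $\varrho_{\alpha_k}$. Here we use a metric for weak convergence on $[0,\infty]$.

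Along $n_k$, these variables satisfy Condition \textbf{C2} with $\beta=1/\alpha_k$ and $T(t)=e^{-t}$. Part (i) follows from $\EE[(\xi^{(k)})^2;\xi^{(k)}\leq r]\leq\alpha_kr^{2-\alpha_k}/(2-\alpha_k)$. For part (ii), apply \eqref{eq:Q} to $\xi_{n_k}$ with $r=(2u)^{-\beta}\geq\exp(-4\beta u^{1/4})$. This gives $Q(r)\leq1-u/n_k$ for $u\leq n_k/3$, once $3^{\alpha_k}\leq2$.

The proof of Theorem \ref{thm:array} applies equally along a subsequence. So the empirical distributions above converge to $\mu_\infty$, and hence so do the images of $\varrho_{\alpha_k}$. \qed

\subsection{Proof of Corollary \ref{cor:angle}}
If $\gamma=\infty$, divide $X_n$ by $e^{b_n}$. By Lemma \ref{lem:entries}, $\beta=o(\sqrt n)$. For $f\in C_c^\infty(\RR)$ and an integer $m\neq0$, let $\chi(z):=f(\beta^{-1}\log|z|)(z/|z|)^m$. In view of Theorem \ref{thm:eig}, it suffices to show that $\frac1n\sum_i\chi(\lambda_i)\to0$ in probability.

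The matrix $X_n$ has the same law as $DX_n$, where $D$ is an independent diagonal matrix of independent uniform phases. Condition on $X_n$ and let $\ell(z):=\log|\det(DX_n-z)|$ for $z\neq0$. The determinant is a nonzero polynomial in the phases, so $\ell(z)$ is square integrable. It is affine in each phase, and $\sup_{|w|\leq1}\EE\log^2|1+we^{i\theta}|<\infty$. The Efron--Stein inequality therefore gives $\operatorname{Var}\ell(z)=O(n)$, uniformly in $z$ and $X_n$.

The mean $\EE\ell(z)$ depends only on $|z|$, so
\[ \sum_i\chi(\lambda_i(DX_n))=\frac1{2\pi}\int_\CC\Delta\chi(z)\,\big(\ell(z)-\EE\ell(z)\big)\,d^2z. \]
Since $\int|\Delta\chi|=O(\beta)$, the right side has expected modulus $O(\beta\sqrt n)=o(n)$. \qed

\appendix
\section{Additional lemmas}

\begin{lemma}[See \cite{HJ}, Chapter 3]\label{lem:pert}
Let $A$ and $A'$ be $n\times n$ matrices. Then
\[ |s_i(A)-s_i(A')|\leq s_1(A-A'),\qquad\sum_i|s_i(A)-s_i(A')|^2\leq\|A-A'\|_{\mathrm{HS}}^2. \]
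For every $t$, the numbers of singular values of $A$ and of $A'$ in $[0,t]$ differ by at most $\operatorname{rank}(A-A')$.
\end{lemma}

\begin{lemma}[Lemma A.4 in \cite{TV}]\label{lem:neg}
Let $A$ be an $m\times n$ matrix of rank $m$, and let $d_i$ be the distance from row $i$ to the span of the other rows. Then $\sum_{j\leq m}s_j(A)^{-2}=\sum_{i\leq m}d_i^{-2}$.
\end{lemma}

\begin{lemma}[Kolmogorov--Rogozin]\label{lem:KR}
Let $V_1,\dots,V_n$ be independent complex random variables, at least $m$ of which satisfy $Q_{V_j}(\tau)\leq1-p$. Then $Q_{V_1+\dots+V_n}(\tau)\leq C/\sqrt{pm}$ for an absolute constant $C$.
\end{lemma}

\begin{proof}
For a real variable $U$, let $q(U)$ be the supremum of its probabilities over closed intervals of length $\tau/2$. The Kolmogorov--Rogozin inequality \cite[Chapter III]{Pet} states that $q(\sum_jU_j)\leq C(\sum_j(1-q(U_j)))^{-1/2}$ for independent $U_j$.

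If $Q_V(\tau)\leq1-p$ and $V'$ is an independent copy of $V$, then $\PP(|V-V'|>\tau)\geq p$. So for $U$ equal to either the real or the imaginary part of $V$, we have $q(U)^2\leq\PP(|U-U'|\leq\tau/2)\leq1-p/2$. The same part works for at least $m/2$ indices. Apply the real inequality to that part of the sum.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABG} M. Akian, R. Bapat, and S. Gaubert. Non-archimedean valuations of eigenvalues of matrix polynomials. arXiv:1601.00438.
\bibitem{AGM} M. Akian, S. Gaubert, and A. Marchesini. Tropical bounds for eigenvalues of matrices. arXiv:1309.7319.
\bibitem{Ald} D. Aldous. The $\zeta(2)$ limit in the random assignment problem. \emph{Random Structures Algorithms} 18 (2001).
\bibitem{AS} D. Aldous and J. M. Steele. The objective method: probabilistic combinatorial optimization and local weak convergence. In \emph{Probability on Discrete Structures}, Springer, 2004.
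\bibitem{BDG} S. Belinschi, A. Dembo, and A. Guionnet. Spectral measure of heavy tailed band and covariance random matrices. \emph{Comm. Math. Phys.} 289 (2009).
\bibitem{BAG} G. Ben Arous and A. Guionnet. The spectrum of heavy tailed random matrices. \emph{Comm. Math. Phys.} 278 (2008).
\bibitem{BGT} N. H. Bingham, C. M. Goldie, and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{BCC} C. Bordenave, P. Caputo, and D. Chafa\"i. Spectrum of non-Hermitian heavy tailed random matrices. \emph{Comm. Math. Phys.} 307 (2011).
\bibitem{BC} C. Bordenave and D. Chafa\"i. Around the circular law. \emph{Probab. Surv.} 9 (2012).
\bibitem{BLS} C. Bordenave, M. Lelarge, and J. Salez. The rank of diluted random graphs. \emph{Ann. Probab.} 39 (2011).
\bibitem{Dar} D. A. Darling. The influence of the maximum term in the addition of independent random variables. \emph{Trans. Amer. Math. Soc.} 73 (1952).
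\bibitem{DFP} M. Dyer, A. Frieze, and B. Pittel. The average performance of the greedy matching algorithm. \emph{Ann. Appl. Probab.} 3 (1993).
\bibitem{ELMP} N. Enriquez, M. Liu, L. M\'enard, and V. Perchet. Optimal unimodular matching. arXiv:2407.03141.
\bibitem{FHH} Q. Fran\c{c}ois, J. Heiny, and X. Hu. Characteristic polynomial of self-normalized random matrices. arXiv:2608.28169.
\bibitem{GNS} D. Gamarnik, T. Nowicki, and G. Swirszcz. Maximum weight independent sets and matchings in sparse random graphs. \emph{Random Structures Algorithms} 28 (2006).
\bibitem{HL} J. Heiny and M. Louvaris. Spectrum of non-Hermitian self-normalized random matrices with heavy tails. arXiv:2611.17064.
\bibitem{Hook} J. Hook. Max-plus singular values. \emph{Linear Algebra Appl.} 486 (2015).
\bibitem{HJ} R. A. Horn and C. R. Johnson. \emph{Topics in Matrix Analysis}. Cambridge University Press, 1991.
\bibitem{KZ} Z. Kabluchko and D. Zaporozhets. Roots of random polynomials whose coefficients have logarithmic tails. \emph{Ann. Probab.} 41 (2013).
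\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{Pet} V. V. Petrov. \emph{Sums of Independent Random Variables}. Springer, 1975.
\bibitem{RV} M. Rudelson and R. Vershynin. The Littlewood--Offord problem and invertibility of random matrices. \emph{Adv. Math.} 218 (2008).
\bibitem{TV} T. Tao and V. Vu. Random matrices: universality of ESDs and the circular law. With an appendix by M. Krishnapur. \emph{Ann. Probab.} 38 (2010).
\bibitem{Was} J. W\"astlund. Replica symmetry of the minimum matching. \emph{Ann. of Math.} 175 (2012).
\end{thebibliography}

\end{document}
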